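\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ub}{\bar u}
\newcommand{\ul}{\underline u}
\newcommand{\mo}{m^\varnothing}
\allowdisplaybreaks

\begin{document}
\title{Collusion and Its Limits in Persuaded Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When does competition among sellers of information make search inefficient? In the persuaded search game of Mekonnen and Pakzad-Hurson, the competitive equilibrium payoff set was known only for low search costs. At every search cost, we find its limit as the number of brokers grows, and we find it exactly in large finite markets when offers are not randomized. This yields the exact range of costs on which the known welfare comparisons with monopoly hold. The tradeoff between efficiency and the searcher's welfare does not extend to all costs: for any number of competing brokers, the Bertrand payoff is the only equilibrium payoff once search is costly enough. At any cost, however, sufficiently many brokers can sustain inefficient outcomes. For priors with bounded density, the critical number of brokers at high costs is asymptotic to $1/(2q^2)$, where $q$ is the probability that efficient search rejects a good.
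\end{abstract}

\section{Introduction}

Someone who searches for a car or an employee often pays a third party to assess each candidate. The seller of these reports earns money only while the search lasts, and the searcher's willingness to pay depends on what he expects later reports to cost. Whether this market works better with one seller or with many is therefore a question about repeated interaction.

\citet{mph}, henceforth MPH, pose this question in a \emph{persuaded search} game. An agent (``he'') samples goods at a cost $k$ per period, and $n$ brokers (each ``she'') design and price signals about the current good. MPH solve the monopoly case. Up to a cost $k^*$, every feasible payoff profile arises in equilibrium. Above $k^*$, search is efficient and the monopolist takes all the gains from information. Under competition, they show that the folk theorem also holds up to $k^*$, and that the Bertrand outcome of free and efficient information is always an equilibrium. On some interval $(k^*,k^{**}]$, they further show that competition admits an open set of outcomes that are better for the agent than monopoly but less efficient. Beyond that interval, their results do not say whether anything but the Bertrand payoff can arise. At no cost do they restrict competitive payoffs beyond feasibility.

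We study competition at every search cost and allow mixed strategies. Our first finding is that one explicit function of the prior and the cost governs large markets. It determines a number $\Delta_k$ such that, as $n$ grows, the equilibrium payoff set converges to the feasible profiles that leave the agent within $\Delta_k$ of his Bertrand payoff. If offers are not randomized, we obtain the payoff set exactly for all $n$ above an explicit bound.

Second, we identify the largest cost ranges on which the conclusions of MPH hold. With a uniform prior, for instance, $k^*\approx0.086$. The duopoly folk theorem holds exactly up to $k\approx0.108$, and with five or more brokers the folk theorem holds exactly up to $k=0.18$. Above $0.18$, the payoff set shrinks geometrically in $n$ to the Bertrand payoff.

Third, we settle whether the tradeoff found by MPH persists at all costs above $k^*$. For a given number of brokers it does not: when search is costly enough, every competitive equilibrium is efficient and gives the agent the whole surplus. For a given cost it does, provided that there are enough brokers. Thus entry can create inefficient equilibria where a duopoly has none. For priors with bounded density, we locate the boundary between these cases at high costs, including its leading constant.

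The mechanism is a wedge. Suppose that the agent is punished for buying from a deviating broker and rewarded for refusing her. She must then undercut her rivals by a discrete amount, and the size of this wedge depends on the agent's worst equilibrium payoff. That payoff can be low only if the wedge is large, which gives a scalar fixed-point condition. When the condition fails, brokers can still keep prices up by randomizing and occasionally staying out of the market. A broker who stays out must be compensated later. Later periods are reached with probability $q$, and the available compensation is about $2q$ times industry profit. Matching her share $1/n$ of that profit requires $2nq^2>1$.

We do not obtain a closed form for the payoff set at every finite $n$ when offers may be randomized. Outside the folk-theorem and uniqueness regions, we give inner and outer bounds that meet as $n\to\infty$.

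\subsection{Related Literature}

The game builds on the search model of \citet{mcc}. \citet{mmp} introduce persuaded search with one broker and study its stationary equilibria. MPH is the closest work, and we take three tools from it: pass-fail signals, the stationary offers that divide a given surplus, and the device of rewarding the agent with Bertrand play when he refuses a deviator. The recursive method is that of \citet{aps}. \citet{mnw} explain why punishments in repeated extensive-form games must be tailored to the deviation, and \citet{df} study strategic buyers who face competing sellers in a repeated game.

Two of our constructions adapt ideas from elsewhere. We use offers that are never bought but deter deviations, in the spirit of latent contracts in nonexclusive markets \citep[e.g.,][]{ams}. We also use the price distribution of \citet{jr}, in which each Bertrand competitor is inactive with some probability; see also \citet{bm}. Inactivity is exogenous in \citet{jr}, whereas here it must be a best response. Finally, our uniqueness proof examines the top of the price distribution, as in proofs of the Bertrand paradox with randomization \citep[e.g.,][]{js}. The added difficulties are that the agent need not buy the cheapest offer and that losing brokers can be paid later.

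\section{Model}\label{sec:model}

\subsection{Search environment and information}

The model is that of MPH. Qualities $\theta\in[0,1]$ are i.i.d.\ draws from an absolutely continuous distribution $F$ with full support and mean $\mo$. A draw costs $k\in(0,\mo)$, and there is neither recall nor discounting. A signal is identified with its distribution $G$ of posterior means, which may be any mean-preserving contraction of $F$. The uninformative signal is $G^\varnothing$. The function $c_G(u)\coloneqq\int_u^1(1-G(m))\,dm$ is convex and satisfies $c_{G^\varnothing}\le c_G\le c_F$.

Without information the agent obtains $\ul_k\coloneqq\mo-k$. With free and full information he obtains the solution $\ub_k$ of $c_F(\ub_k)=k$. The \emph{full surplus} is $S_k\coloneqq\ub_k-\ul_k=\int_0^{\ub_k}F(\theta)\,d\theta$. We drop the subscript $k$ when the cost is fixed.

\subsection{Timing, payoffs, and equilibrium}

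In each period the agent pays $k$ and draws a good whose quality nobody sees. Every broker $i\in N=\{1,\dots,n\}$ simultaneously posts an offer $o_i=(p_i,G_i)$ with $p_i\ge0$. The agent selects one option $w\in W\coloneqq N\cup\{\emptyset\}$, where $o_\emptyset=(0,G^\varnothing)$ is the null offer. A posterior mean $m\sim G_w$ is realized, and he either takes the good, which ends the game, or continues. All actions and realizations are public. A broker's payoff is her total revenue. The agent's payoff is the quality of the good he takes, less all costs and prices paid.

Strategies are behavioral and universally measurable. Equilibrium means subgame perfect equilibrium, so the agent's choices are optimal after every profile of offers. Let $\cE(n,k)\subseteq\mathbb R^{n+1}$ be the set of equilibrium payoff profiles, with the agent's payoff listed last. Let $\cE^p(n,k)$ be the payoffs of equilibria in which offers are deterministic after every history; the agent may still randomize. Write $\cW(n,k)$ and $\cA(n,k)$ for the sets of equilibrium total surpluses and agent payoffs.

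\subsection{Benchmarks}\label{sec:bench}

We use two results of MPH. First, $\cE(n,k)$ is contained in the feasible set
\[
\cF(n,k)\coloneqq\Big\{y\in\mathbb R_+^{n+1}:\ y_{n+1}\ge\ul,\ \textstyle\sum_{i=1}^{n+1}y_i\le\ub\Big\}.
\]
Second (their Proposition 1 and its proof), there is $k^*\in(0,\mo)$ such that $\cE(1,k)=\cF(1,k)$ for $k\le k^*$ and $\cE(1,k)=\{(S,\ul)\}$ for $k>k^*$. Moreover, $k\le k^*$ if and only if $c_F(\ul)+\ul\le\max\{\mo,\ub\}$.

The Bertrand profile is $y^B\coloneqq(0,\dots,0,\ub)$ and the autarky profile is $y^A\coloneqq(0,\dots,0,\ul)$. \emph{From now on, $n\ge2$.}

\section{Main Results}\label{sec:main}

For a feasible $y$, call $a(y)\coloneqq\ub-y_{n+1}$ the agent's \emph{shortfall}. It is the sum of industry profit $V(y)\coloneqq\sum_{i\in N}y_i$ and the efficiency loss $L(y)\coloneqq a(y)-V(y)\ge0$. Define
\[
\cF_z(n,k)\coloneqq\{y\in\cF(n,k):a(y)\le z\},\qquad D(n,k)\coloneqq\sup\{a(y):y\in\cE(n,k)\}.
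\]
For $x\in[\ub,1]$ and $z\in[0,S]$, let
\[
\lambda(x)\coloneqq\int_{\ub}^x(\theta-\ub)\,dF(\theta),\qquad \omega(z)\coloneqq\int_{\ub-z}^{\ub}F(\theta)\,d\theta .
\]
The function $\lambda$ increases strictly from $0$ to $k$. It is the one-period loss from rejecting all goods below $x$. The function $\omega$ is the wedge described in the Introduction. The equation
\begin{equation}\label{eq:x}
\lambda(x)=(1-F(x))\,z
\end{equation}
has a unique solution $x(z)\in[\ub,1)$, which is continuous and strictly increasing in $z$. Searching with threshold $x(z)$ generates the surplus $\ub-z$. The central object of the paper is the continuous function
\[
\Psi_k(z)\coloneqq F(x(z))+\frac{\omega(z)}{z}\quad\text{for }z\in(0,S],\qquad\Psi_k(0)\coloneqq2F(\ub).
\]
With the convention $\sup\emptyset=0$, set
\[
\Delta_k\coloneqq\sup\{z\in(0,S]:\Psi_k(z)\ge1\},\qquad
\Delta_k(n)\coloneqq\sup\{z\in(0,S]:\Psi_k(z)\ge1-1/n\}.
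\]
By continuity, each supremum is attained when it is positive.

Our first result describes large markets at every search cost.

\begin{theorem}\label{thm:limit}
Let $k\in(0,\mo)$, $n\ge2$ and $D=D(n,k)$.
\begin{enumerate}[(i)]
\item Both $\cW(n,k)$ and $\cA(n,k)$ contain $[\ub-\Delta_k,\ub]$ and are contained in $[\ub-D,\ub]$. If $n\ge2/F(\ub)$, then
$\cF_{\Delta_k}(n,k)\subseteq\cE(n,k)\subseteq\cF_D(n,k)$.
\item $D\le e\,n\,S\,\Psi_k(D)^{n-1}$. Consequently, $D(n,k)\to\Delta_k$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

In words, the only constraint that survives in a large market is a floor on the agent's payoff. Above that floor, any surplus can be created and divided in any way. For $n\ge2/F(\ub)$, the $\ell^1$ Hausdorff distance between $\cE(n,k)$ and $\cF_{\Delta_k}(n,k)$ is at most $2(D-\Delta_k)$, as one sees by rescaling about $y^B$.

For deterministic offers, the class to which all the constructions of MPH belong, the payoff set can be found without passing to the limit. For $r\ge0$, let $q(r)\coloneqq F\big(\lambda^{-1}(\min\{r,k\})\big)$ and $\tau_z(r)\coloneqq r+q(r)z$. Define
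\[
\cP_z(n,k)\coloneqq\Big\{y\in\cF_z(n,k):\ a(y)\le\tau_z\big(\omega(z)+\min_{i\in N}y_i\big)\Big\}.
\]

\begin{theorem}\label{thm:pure}
For all $k\in(0,\mo)$ and $n\ge2$, $\cE^p(n,k)\subseteq\cP_{\Delta_k(n)}(n,k)$. Equality holds if $n\ge1+3/F(\ul)$.
\end{theorem}

So the agent can be held to a low payoff only if the worst-paid broker earns enough not to undercut.

We next turn to the welfare comparisons of MPH. Their Theorems 1 and 2 give $\cW(n,k)=\cA(n,k)=[\ul,\ub]$ for $k\le k^*$. Call a cost $k^{**}\in(k^*,\mo)$ \emph{admissible} if there is $\delta>0$ with the following property: for all $k\in(k^*,k^{**}]$ and $n\ge2$, the set $\cE(n,k)$ contains a non-empty open set on which total surplus is at most $\ub_k-\delta$ and the agent's payoff is at least $\ul_k+\delta$. Their Theorem 3 states that an admissible cost exists. Define
\begin{align*}
k_F&\coloneqq\max\big\{k:\ \omega(S_k)\ge\min\{k,\,(1-F(\ub_k))S_k\}\big\},\\
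k_A&\coloneqq\max\{k:\ \Psi_k(S_k)\ge1\},\qquad k_B\coloneqq\sup\{k:\ \Delta_k>0\}.
\end{align*}

\begin{theorem}\label{thm:ranges}
The thresholds satisfy $k^*\le k_F<k_A\le k_B<\mo$.
\begin{enumerate}[(i)]
\item For each $n\ge2$, $\cW(n,k)=[\ul,\ub]$ if and only if $k\le k_A$. Also, $\cA(n,k)=[\ul,\ub]$ holds for all $n\ge2$ if and only if $k\le k_A$.
\item The folk theorem $\cE(n,k)=\cF(n,k)$ holds for all $n\ge2$ if $k\le k_F$, and for no $n\ge2$ if $k>k_A$. For $k\in(k_F,k_A]$, it holds if $n\ge2/F(\ub)$ and fails if $n<1+1/F(\ub)$. In particular, it holds in duopoly if and only if $k\le k_F$.
\item Every $k^{**}\in(k^*,k_B)$ is admissible, and no $k^{**}>k_B$ is. For $k>k_B$, $D(n,k)\to0$ geometrically in $n$.
\end{enumerate}
\end{theorem}

For the uniform prior, $\ub=1-\sqrt{2k}$, $S=\ub^2/2$ and $\Psi_k(z)=2\ub-\tfrac32z+\sqrt{z^2+2z(1-\ub)}$. One finds $k^*=\tfrac32-\sqrt2$, $k_F=\tfrac{21}2-6\sqrt3$ and $k_A=\tfrac9{50}$. For $k\ge k_A$, $\Psi_k$ is increasing on $[0,S]$, so $k_B=k_A$.

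Theorem \ref{thm:ranges} leaves open whether small departures from the Bertrand payoff survive above $k_B$. Our last result addresses this. Let $\bar q_k\coloneqq F(\bar x)$, where $\bar x\in(0,1]$ solves $\Ex[\theta\mid\theta\le\bar x]=\min\{\ub_k,\mo\}$. Both $F(\ub_k)$ and $\bar q_k$ tend to zero as $k\to\mo$.

\begin{theorem}\label{thm:unique}
Let $n\ge2$.
\begin{enumerate}[(i)]
\item If $2nF(\ub_k)^2>1$, then $\cF_z(n,k)\subseteq\cE(n,k)$ for some $z>0$.
\item If $n\bar q_k^{\,2}\le1/1250$, then $\cE(n,k)=\{y^B\}$. For each $n$, this applies to all $k$ close enough to $\mo$.
\item Suppose $F$ has a bounded density. For each $\epsilon>0$ there is $k_\epsilon<\mo$ such that $\cE(n,k)=\{y^B\}$ whenever $k>k_\epsilon$ and $2nF(\ub_k)^2\le1-\epsilon$.
\end{enumerate}
\end{theorem}

Part (i) extends the strict tradeoff of MPH to \emph{every} $k>k^*$, with a margin that depends on $(n,k)$, once $n>1/(2F(\ub_k)^2)$. Part (ii) shows that some condition on $n$ is needed, and part (iii) shows that this one is asymptotically exact. Randomized offers are essential in part (i): for $k>k_B$ and large $n$, Theorem \ref{thm:pure} and Lemma \ref{lem:cost}(c) give $\cE^p(n,k)=\{y^B\}$.

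\subsection{Policy implication: the cost of a breakup}

For $k>k^*$ monopoly is efficient, so replacing it with $n$ brokers costs at most $C(n,k)\coloneqq\ub-\inf\cW(n,k)$ in total surplus. The theorems describe this worst-case cost.

\begin{corollary}
Let $k>k^*$. Then $C(n,k)=S$ for all $n\ge2$ if $k\le k_A$, and in general $C(n,k)\to\Delta_k$. For all $k$ close enough to $\mo$, $C(2,k)=0$, while $C(n,k)$ is positive for large $n$ and tends to zero.
\end{corollary}

At the highest costs, then, a breakup into two firms transfers the full surplus to the agent at no loss of efficiency, whichever equilibrium is played.

Section \ref{sec:tools} develops the tools and Section \ref{sec:proofs} derives the theorems from five propositions. Lemmas and propositions are proved in the Appendix. We write $q_0\coloneqq F(\ub)$ and omit the arguments $(n,k)$ when they are fixed.

\section{Constructing Equilibrium Sets}\label{sec:tools}

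\subsection{Effective prices}

Suppose the agent buys $o=(p,G)$, faces a continuation shortfall $z$, and stops optimally. His shortfall today is
\begin{equation}\label{eq:s}
s_z(o)\coloneqq\ub+k+p-\int\max\{m,\ub-z\}\,dG(m)=r(o)+\int_{\ub-z}^{\ub}G(m)\,dm ,
\end{equation}
where $r(o)\coloneqq p+\Lambda(G)$ and $\Lambda(G)\coloneqq k-c_G(\ub)\ge0$. We call $r(o)$ the \emph{effective price}. It adds to the price the loss from imperfect information. For the null offer,
\[
r(o_\emptyset)=M\coloneqq\min\{k,S\},\qquad s_z(o_\emptyset)=\min\{k+z,S\}\ge\max\{z,M\}.
\]
Let $G^x$ be the pass-fail signal that reveals only whether $\theta>x$.

\begin{lemma}\label{lem:offers}
Let $z\in[0,S]$ and let $o=(p,G)$ be any offer.
\begin{enumerate}[(a)]
\item $s_z(o)\ge s_z(p,F)=p+\omega(z)$.
\item For $x\in[\ub,x(S)]$, the two posterior means of $G^x$ lie in $[0,\ul]$ and $(\ub,1]$, and $s_z(p,G^x)=p+\lambda(x)+F(x)z$. Also, $\Ex[\theta\mid\theta\le x(S)]=\ul$.
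\item The function $q$ is continuous, nondecreasing and concave, and $G(\ub)\le q(\Lambda(G))\le\bar q$. Hence $s_z(o)\le\tau_z(r(o))$ and $s_z(o)\le r(o)+\bar qz$.
\item For $z>0$ and $t\ge0$, $\tau_z(\omega(z)+tz)\ge z$ if and only if $\Psi_k(z)\ge1-t$.
\end{enumerate}
\end{lemma}

Part (c) says that an offer can expose the agent to a large punishment only if it often keeps him searching. This requires a high effective price, and pass-fail signals given away for free attain the bound.

\subsection{Necessary conditions}

Given independently drawn offers $O=(o_i)_{i\in N}$, put $R_j\coloneqq r(o_j)$ for $j\in W$, and
\[
R\coloneqq\min_{j\in W}R_j,\qquad R_{-i}\coloneqq\min_{j\in W\setminus\{i\}}R_j .
\]
Both minima include the null offer, so they are at most $M$.

\begin{lemma}\label{lem:nec}
Consider an equilibrium with payoff $y$ whose continuation equilibria all have shortfall at most $z\in[0,S]$. Let $O$ be the first-period offers and $A(O)$ the agent's shortfall conditional on $O$.
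\begin{enumerate}[(a)]
\item If he selects $w$ with positive probability after $O$, then $R_w\le A(O)\le s_z(o_j)$ for all $j\in W$, and he then continues with probability at most $G_w(\ub)$.
\item $y_i\ge(t-\omega(z))\Pr(R_{-i}\ge t)$ for all $i\in N$ and $t\in\mathbb R$.
\item $a(y)\le\tau_z(\Ex R)$.
\end{enumerate}
\end{lemma}

\subsection{Sufficient conditions}

The next definition describes one period of prescribed play. Behavior after deviations is supplied by the lemma that follows it.

\begin{definition}
Let $z\in[0,S]$ and $y\in\cF$. A \emph{$z$-plan} for $y$ gives each broker a Borel set $\cO_i$ of offers and a distribution on it. To each $O\in\prod_i\cO_i$ it assigns, in a Borel way, a lottery over $W$ and a continuation profile $y'(O)\in\cF$. When the agent selects by this lottery and stops if and only if $m>y'_{n+1}(O)$, the following must hold.
\begin{enumerate}[(a)]
\item All options in the support of the lottery give him the same shortfall $A(O)$. It satisfies $A(O)\le s_z(o_j)$ for all $j\in W$, and $\Ex A(O)=a(y)$.
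\item Every offer in $\cO_i$ gives broker $i$ the expected payoff $y_i$.
\item $y_i\ge p\Pr(R_{-i}>p+\omega(z))$ for all $i\in N$ and $p\ge0$.
\end{enumerate}
The plan is \emph{pure} if every $\cO_i$ is a singleton.
\end{definition}

\begin{lemma}\label{lem:suf}
Let $E\subseteq\cF$ be a finite set containing $y^B$ and a profile $y^P$ with $a(y^P)\ge z$. If each member of $E$ either belongs to $\cE$ or has a $z$-plan with continuation profiles in $E$, then $E\subseteq\cE$. If each member has such a plan that is pure, then $E\subseteq\cE^p$.
\end{lemma}

\section{Proof of main results}\label{sec:proofs}

The first three propositions construct equilibria. The first uses the stationary offers of MPH, but does not require the agent's punishment to be autarky.

\begin{proposition}\label{prop:stat}
\begin{enumerate}[(i)]
\item $\cE^p$ contains every feasible $y$ with $V(y)=0$ and $a(y)\le\Delta_k$. In particular, $y^B\in\cE^p$.
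\item If $\cE$ contains a profile with shortfall at least $z \ge 0$, then $\cF_{\omega(z)}\subseteq\cE$.
\item If $k\le k_F$, then $\cE=\cF$.
\end{enumerate}
\end{proposition}

Part (ii) gives a dichotomy: either $\cE=\{y^B\}$, or $\cE$ contains all feasible profiles near $y^B$.

Stationary offers must both collect revenue and deter entry at a lower price. With more brokers these tasks can be separated. The two worst-paid brokers post a free, overly strict test that the agent never takes, and they are paid in later periods.

\begin{proposition}\label{prop:latent}
If $n\ge2/q_0$, then $\cF_{\Delta_k}\subseteq\cE^p$. If $n\ge1+3/F(\ul)$, then $\cP_{\Delta_k(n)}\subseteq\cE^p$.
\end{proposition}

In the third construction brokers randomize their prices and sometimes abstain. A lone abstainer makes the sale in the next period.

\begin{proposition}\label{prop:random}
If $2nq_0^2>1$, then $D>0$.
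\end{proposition}

The last two propositions provide the converses.

\begin{proposition}\label{prop:upper}
\begin{enumerate}[(i)]
\item $D\le enS\,\Psi_k(D)^{n-1}$. In addition, every equilibrium with payoff $y$ satisfies $\Ex R\le\omega(D)+V(y)$.
\item $\cE^p\subseteq\cP_{\Delta_k(n)}$.
\item If $y^A\in\cE$, then $k\le k_A$.
\item If $k>k_F$ and $\cE=\cF$, then $n\ge1+1/q_0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:key}
Suppose $D>0$ and $\bar q<1/20$. Let $\gamma,\eta\ge0$ satisfy $\min\{q(r),\bar q\}\le\gamma+\eta r$ for all $r\ge0$, and put $\hat q\coloneqq\min\{\bar q,\ \gamma+3\eta\sqrt{SD}\}$. Then
\begin{equation}\label{eq:key}
1\le2\bar q+\frac{1+\eta D}{1-\bar q}\Big(\frac1n+2\gamma\Big)\Big(1+\hat q\,\big(n+22\sqrt n\big)\Big).
\end{equation}
\end{proposition}

The proof of \eqref{eq:key} has two parts. The bottom of the price distribution shows that no broker earns much more than $(1/n+2\gamma)D$. The top shows that, unless all prices are low, almost all brokers must be paid almost entirely out of continuation payoffs.

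We now derive the theorems. Lemma \ref{lem:cost} in the Appendix supplies the ordering of the thresholds and the dependence of $\Delta_k$ on $k$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The inner bounds in (i) are Propositions \ref{prop:stat}(i) and \ref{prop:latent}. The outer bounds hold because $L(y)\le a(y)\le D$. The inequality in (ii) is Proposition \ref{prop:upper}(i). For the limit, note that $D\ge\Delta_k$. If $D\ge\Delta_k+\epsilon$ for infinitely many $n$, then along them $\Psi_k(D)\le\max_{[\Delta_k+\epsilon,S]}\Psi_k<1$. The inequality then forces $D\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Combine Propositions \ref{prop:latent} and \ref{prop:upper}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranges}]
By Lemma \ref{lem:cost}(a), $\Delta_k=S$ if and only if $k\le k_A$. In that case Theorem \ref{thm:limit}(i) gives $\cW=\cA=[\ul,\ub]$. If $k>k_A$, then $y^A\notin\cE$ by Proposition \ref{prop:upper}(iii), so $\ul\notin\cW$. Also $D\to\Delta_k<S$, so $\ul\notin\cA$ for large $n$. This proves (i). Part (ii) follows from Propositions \ref{prop:stat}(iii), \ref{prop:latent} and \ref{prop:upper}(iii)--(iv), noting that $2<1+1/q_0$.

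For (iii), let $k^{**}\in(k^*,k_B)$, let $z\coloneqq\Delta_{k^{**}}>0$, and let $\omega_0>0$ be $\omega(z)$ computed at cost $k^{**}$. For $k\le k^{**}$ we have $\Delta_k\ge z$ by Lemma \ref{lem:cost}(b), and $S_k\ge\omega(z)\ge\omega_0$ because $\ub_k\ge\ub_{k^{**}}$. Proposition \ref{prop:stat} gives $\cF_{\omega_0}(n,k)\subseteq\cE(n,k)$ for all $n\ge2$. The interior points of $\cF(n,k)$ with $L(y)>\omega_0/4$ and $a(y)<\omega_0/2$ form the required open set, with $\delta=\omega_0/4$. If instead $k>k_B$, then $\max\Psi_k<1$ by Lemma \ref{lem:cost}(c). So $D\to0$ geometrically by Theorem \ref{thm:limit}(ii), and since $L(y)\le D$, this cost is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Part (i) follows from Propositions \ref{prop:random} and \ref{prop:stat}(ii).

For (ii), suppose $D>0$. As $n\ge2$, we have $\bar q\le1/50$. Apply \eqref{eq:key} with $\gamma=\bar q$ and $\eta=0$, and use $n+22\sqrt n\le17n$:
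\[
1-3\bar q\le(1-2\bar q)(1-\bar q)\le\Big(\frac1n+2\bar q\Big)(1+17n\bar q)\le\frac12+19\bar q+34n\bar q^2 .
\]
Then $\frac12\le\frac{22}{50}+\frac{34}{1250}<\frac12$, a contradiction. Hence $D=0$ and $\cE=\{y^B\}$.

For (iii), let $\bar f$ bound the density. Suppose there is a sequence of pairs $(n,k)$ with $k\to\mo$, $2nq_0^2\le1-\epsilon$ and $D>0$. Then $\bar q\to0$, so $n\to\infty$ by (ii). Fix $\beta>0$ with $(1+\beta)^2(1-\epsilon)<1$, and put
\[
\xi\coloneqq\beta q_0/\bar f,\qquad\gamma\coloneqq(1+\beta)q_0,\qquad\eta\coloneqq1/\xi .
\]
Since $\lambda(x)\ge\xi\,(F(x)-F(\ub+\xi))$ for all $x\in[\ub,1]$, we have $q(r)\le F(\ub+\xi)+r/\xi\le\gamma+\eta r$. The product $\gamma\eta$ is constant along the sequence, and $\eta S\le\bar f/\beta$ because $S\le q_0$.

Both terms of $\Psi_k$ are at most $\bar q$, by Lemma \ref{lem:offers}(b)--(c). Theorem \ref{thm:limit}(ii) thus gives $D/S\le en(2\bar q)^{n-1}$, and so $n\sqrt{D/S}\to0$. It follows that $\eta D\to0$ and
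\[
2n\gamma\hat q\le2n\gamma^2+6\gamma\eta\,n\sqrt{SD}\le(1+\beta)^2(1-\epsilon)+o(1).
\]
The right side of \eqref{eq:key} is therefore at most $(1+\beta)^2(1-\epsilon)+o(1)$, a contradiction.
\end{proof}

\section{Conclusion}

The tradeoff between efficiency and the agent's welfare that MPH discovered is robust to the number of brokers up to the cost $k_B$ and no further. Above $k_B$ it is a small effect in large markets, and at the highest costs it is absent from small markets altogether. A regulator who fears inefficient equilibria after a breakup can measure the large-market risk with the single number $\Delta_k$.

Two questions remain. One is the exact payoff set with randomized offers at a finite $n$ between the folk-theorem and uniqueness regions. The other is the exact number of brokers needed for the folk theorem when $k\in(k_F,k_A]$, which we locate only within a factor of two.

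\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{An additional lemma}

\begin{lemma}\label{lem:cost}
\begin{enumerate}[(a)]
\item The inequality defining $k_F$ holds if and only if $k\le k_F$, and $\Psi_k(S_k)\ge1$ if and only if $k\le k_A$. Moreover, $k^*\le k_F<k_A$.
\item $\Delta_k$ is nonincreasing in $k$, and $k_A\le k_B<\mo$.
\item If $k>k_B$, then $\max_{[0,S]}\Psi_k<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantities $\ul_k$, $\ub_k$ and $S_k$ are continuous and strictly decreasing in $k$. So is $x^*_k\coloneqq x(S_k)$, because $\Ex[\theta\mid\theta\le x_k^*]=\ul_k$. As $k\to\mo$, all four tend to $0$. As $k\to0$, $\ub_k$ and $x^*_k$ tend to $1$. The ratio $\omega(z)/z$ is the average of $F$ over $[\ub-z,\ub]$, and such an average increases with both endpoints.

(a) The functions $F(\ub_k)+\omega(S_k)/S_k$ and $\Psi_k(S_k)=F(x^*_k)+\omega(S_k)/S_k$ are thus continuous and strictly decreasing, from above $1$ to $0$. They cross $1$ at costs $k'$ and $k_A$, and $k'<k_A$ since $\ub_k<x_k^*$. Because $c_F(\ul)=k+S-\omega(S)$, the criterion for $k\le k^*$ in Section \ref{sec:bench} reads $\omega(S)\ge M$. As $\omega(S)<S$, this is equivalent to $\omega(S)\ge k$. Hence the inequality defining $k_F$ holds exactly for $k\le\max\{k^*,k'\}=k_F$. At $k=k^*$ we have $\omega(S)\ge k>\lambda(x^*_k)=(1-F(x_k^*))S$, so $k^*<k_A$.

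(b) Let $l<k$ and $z\coloneqq\Delta_k>0$. Put $u\coloneqq\ub_k-z$, $u'\coloneqq\max\{u,\ul_l\}$ and $z'\coloneqq\ub_l-u'$. Then $z\le z'\le S_l$, and the average of $F$ over $[u',\ub_l]$ is at least its average over $[u,\ub_k]$. Equation \eqref{eq:x} at cost $k$ can be written as $\int_x^1(\theta-u)\,dF(\theta)=k$, and the left side decreases in $x\ge u$. So if $u'=u$, the threshold for $z'$ at cost $l$ exceeds the threshold for $z$ at cost $k$. The same is true if $u'=\ul_l$, since the former threshold is then $x^*_l>x_k^*$. Thus $\Psi_l(z')\ge\Psi_k(z)\ge1$ and $\Delta_l\ge\Delta_k$. Finally, $\Delta_{k_A}=S_{k_A}>0$, and $\Psi_k\le2F(x_k^*)\to0$ as $k\to\mo$.

(c) We have $\Psi_k<1$ on $(0,S]$. For $l\in(k_B,k)$, continuity gives $\Psi_l(0)\le1$, so $\Psi_k(0)<\Psi_l(0)\le1$.
\end{proof}

\subsection{Proofs from Section \ref{sec:proofs}}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
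Let $y\in\cF_z$. Write $a,V,L$ for $a(y),V(y),L(y)$, and put $Q\coloneqq F(x(L))$. We claim that $y$ has a pure $z$-plan with continuation $y$ whenever
\begin{equation}\label{eq:stat}
\min\{(1-Q)a,\ M\}\le\omega(z).
\end{equation}
All brokers offer $o=((1-Q)V,G^{x(L)})$. The agent buys from $i$ with probability $y_i/V$, or uniformly if $V=0$. By \eqref{eq:x} and Lemma \ref{lem:offers}(b), $r(o)=(1-Q)a$ and $s_a(o)=a$. Since $a\le z$, both $s_z(o)$ and $s_z(o_\emptyset)$ are at least $a$. Broker $i$ earns $(1-Q)y_i+Qy_i=y_i$. By \eqref{eq:stat}, $R_{-i}\le\omega(z)$. This proves the claim. Note that $y^B$ satisfies \eqref{eq:stat} for every $z$.

Now apply Lemma \ref{lem:suf} to $E=\{y,y^P,y^B\}$. For (i), take $z=\Delta_k$ and let $y^P$ have zero profits and shortfall $z$. If $V=0$ and $a\le z$, then $(1-Q)a=\lambda(x(a))\le\lambda(x(z))=(1-F(x(z)))z\le\omega(z)$. For (ii), let $y^P$ be the given profile; \eqref{eq:stat} holds whenever $a\le\omega(z)$, and $\omega(z)\le z$. For (iii), take $z=S$ and $y^P=y^A$. The left side of \eqref{eq:stat} is at most $\min\{(1-q_0)S,k\}\le\omega(S)$.
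\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:latent}]
Either hypothesis gives $n\ge2/q_0$, so $n\ge3$. Since $\cF_0=\cP_0=\{y^B\}$, we may assume that the relevant $z$ is positive. Take $y\in\cP_z$, define $a,V,L,Q$ as in the previous proof, and label the brokers so that $y_1\le y_2\le\dots\le y_n$. We construct a pure $z$-plan for $y$.

Brokers $1$ and $2$ offer $(0,G^{\hat x})$, where $\hat x\in[\ub,x(z)]$ solves
\[
\lambda(\hat x)=\min\{\omega(z)+y_1,\ \lambda(x(z))\}.
\]
The others offer $o=(p,G^{x(L)})$ with $p\coloneqq V-y_1-y_2$. The agent buys from $i\ge3$ with probability $y_i/p$, or uniformly among these brokers if $p=0$. The continuation $y'$ has $y'_1=y_1/Q$, $y'_2=y_2/Q$, zero for the other brokers, and $L(y')=L$. Since $y_1+y_2\le2V/n$, $Q\ge q_0$ and $V\ge ny_1$,
\begin{equation}\label{eq:next}
a(y')\le L+\frac{2V}{nq_0}\le a-\Big(n-\frac2{q_0}\Big)y_1\le a .
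\end{equation}
In particular, $y'\in\cF_z$.

Buying $o$ gives the shortfall $p+(1-Q)L+Qa(y')=a$, so $s_z(o)\ge a$. Also $s_z(o_\emptyset)\ge z\ge a$, and
\[
s_z(0,G^{\hat x})=\tau_z(\lambda(\hat x))=\min\{\tau_z(\omega(z)+y_1),\,z\}\ge a .
\]
Each broker $i$ earns $y_i$. Each has a rival among brokers $1$ and $2$, so $R_{-i}\le\omega(z)+y_1$, which gives condition (c). This is therefore a $z$-plan.

If $V=0$ then $y'=y$, and otherwise $y'$ pays strictly fewer brokers than $y$. So every orbit of $y\mapsto y'$ that stays in $\cP_z$ is finite. By Lemma \ref{lem:suf}, $\cP_z\subseteq\cE^p$ provided that $\cP_z$ is closed under this map and contains a profile with shortfall $z$.

For $z=\Delta_k$, Lemma \ref{lem:offers}(d) gives $\tau_z(\omega(z))\ge z$. Thus $\cP_z=\cF_z$, and both requirements hold.

For $z=\Delta_k(n)$, the same lemma shows that $(z/n,\dots,z/n,\ub-z)\in\cP_z$. As $q$ is concave with values in $[0,1]$, its slope to the right of $\omega(z)$ is at most $1/\omega(z)$. Also $\omega(z)\ge F(\ul)z$. Hence
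\[
a\le\tau_z(\omega(z)+y_1)\le\tau_z(\omega(z))+\Big(1+\frac1{F(\ul)}\Big)y_1 .
\]
If $n\ge1+3/F(\ul)$, then $n-2/q_0\ge1+1/F(\ul)$. So \eqref{eq:next} gives $a(y')\le\tau_z(\omega(z))$, and $y'\in\cP_z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
If $q_0>1/2$, then $\Psi_k(0)>1$, so $D\ge\Delta_k>0$. Assume $q_0\le1/2$. Then $n\ge3$ and $nq_0>1$. For small $v>0$ define
\[
z\coloneqq nv,\qquad\bar p\coloneqq M-\omega(z),\qquad\varepsilon\coloneqq(v/\bar p)^{1/(n-1)},\qquad b\coloneqq\frac{v}{q_0(1-\varepsilon)^{n-1}} .
\]
As $v\to0$, we have $\varepsilon\to0$, $\omega(z)/z\to q_0$ and $b/z\to1/(nq_0)<\min\{1,2q_0\}$. We can therefore fix $v$ such that
\begin{equation}\label{eq:small}
z\le S,\qquad v<\bar p,\qquad b\le z,\qquad b\le\omega(z)+q_0z,\qquad q_0b\le\omega(z).
\end{equation}
Let $y^{(i)}$ be the profile with shortfall $b$ in which broker $i$ earns $b$ and the other brokers earn zero. Let $y^P$ give each broker $v$ and have shortfall $z+\varepsilon^nM$. We give $z$-plans for these profiles; $y^B$ has one by the proof of Proposition \ref{prop:stat}. Lemma \ref{lem:suf} then yields $y^P\in\cE$.

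\emph{Plan for $y^{(i)}$.} Broker $i$ offers $(b,G^{\ub})$ and the others offer $(\omega(z),G^{\ub})$. The agent buys from $i$, and the continuation is $y^B$. His shortfall is $b$, and condition (a) follows from $b\le z$ and $b\le\omega(z)+q_0z$. Condition (b) is immediate. Since $n\ge3$, every broker has a rival with effective price $\omega(z)$, which gives (c).

\emph{Plan for $y^P$.} Each broker \emph{abstains}, by offering $(0,G^\varnothing)$, with probability $\varepsilon$. Otherwise she offers $G^{\ub}$ at an atomlessly distributed price in $[v,\bar p]$, such that
\[
\Pr(\text{she abstains or charges more than }p)=(v/p)^{1/(n-1)}\qquad\text{for }p\in[v,\bar p].
\]
The agent buys from the cheapest non-abstainer, breaking ties by index, and takes the null offer if all abstain. The continuation is $y^{(i)}$ if $i$ is the only abstainer, and $y^B$ otherwise.

A price $p\in[v,\bar p]$ wins with probability $v/p$ and brings no continuation payoff. Abstaining earns $(1-\varepsilon)^{n-1}q_0b=v$. This gives (b).

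For (c), the case $p\le v$ is trivial. If $v<p<\bar p$, then $\Pr(R_{-i}>p+\omega(z))\le\Pr(R_{-i}>p)=v/p$. If $p\ge\bar p$, then $p+\omega(z)\ge M\ge R_{-i}$.

For (a), if all brokers abstain then $A(O)=M\le s_z(o_\emptyset)$. Otherwise let $p$ be the lowest price of a non-abstainer. By \eqref{eq:small},
\[
A(O)\le p+q_0b\le\min\{p+q_0z,\ M\},
\]
which is at most $s_z(o_j)$ for every $j\in W$. Unless all abstain, $A(O)$ equals the brokers' total expected payoff given $O$. Hence $\Ex A(O)=nv+\varepsilon^nM$. This is at most $M\le S$, so $y^P$ is feasible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
(i) Fix an equilibrium with payoff $y$ and apply Lemma \ref{lem:nec} with $z=D$. For $p>0$, $\Pr(R_{-i}>\omega(D)+p)\le y_i/p$. By independence, $\prod_{i\in N}\Pr(R_{-i}>t)=\Pr(R>t)^{n-1}$ for every $t$; both sides vanish if $t\ge M$. The AM--GM inequality then gives
\[
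\Pr(R>\omega(D)+p)\le\min\Big\{1,\Big(\frac{V(y)}{np}\Big)^{n/(n-1)}\Big\}.
\]
Integrating over $p>0$ yields $\Ex R\le\omega(D)+V(y)$. Now assume $D>0$, the other case being trivial. Since $R\le S$ and $V(y)\le D$, we may instead replace $V(y)$ by $D$ and integrate over $(0,S)$. This gives
\[
\Ex R\le\omega(D)+tD,\qquad\text{where }t\coloneqq1-\frac{n-1}n\Big(\frac D{nS}\Big)^{1/(n-1)} .
\]
By Lemma \ref{lem:nec}(c), $a(y)\le\tau_D(\omega(D)+tD)$. Taking the supremum over equilibria and using Lemma \ref{lem:offers}(d), we get $\Psi_k(D)\ge1-t$. Rearranging, with $(n/(n-1))^{n-1}\le e$, gives the claim.

(ii) Let $z\coloneqq\sup\{a(y):y\in\cE^p\}$ and assume $z>0$. Continuations of equilibria with deterministic offers are of the same kind, so Lemma \ref{lem:nec} applies with this $z$. Part (b) gives $R\le R_{-i}\le\omega(z)+y_i$ for each $i$, and part (c) then gives $\cE^p\subseteq\cP_z$. As $\min_iy_i\le z/n$, taking the supremum yields $z\le\tau_z(\omega(z)+z/n)$. So $z\le\Delta_k(n)$ by Lemma \ref{lem:offers}(d). The sets $\cP_z$ increase with $z$, which completes the argument.

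(iii) If $y^A\in\cE$, then $D=S$, and (i) gives $\Ex R\le\omega(S)$ in that equilibrium. Thus $S\le\tau_S(\omega(S))$, that is, $\Psi_k(S)\ge1$.

(iv) Since $k>k_F$, we have $\omega(S)<M$ and $\omega(S)<(1-q_0)S$. Take an equilibrium with $y_n=0$, $y_i=S/(n-1)$ for $i<n$, and $y_{n+1}=\ul$. By Lemma \ref{lem:nec}(b) with $z=S$, $R_{-n}\le\omega(S)$ almost surely. As $R_\emptyset=M>\omega(S)$ and offers are independent, some broker $j<n$ has $R_j\le\omega(S)$ almost surely.

Next, $A(O)\le s_S(o_\emptyset)=S=\Ex A(O)$, so $A(O)=S$ almost surely. Total surplus after the purchase of $G$ is at most $\ub-\Lambda(G)$, and the equilibrium is efficient. So almost surely $\Lambda(G_w)=0$, and $G_w(\ub)\le q_0$ by Lemma \ref{lem:offers}(c). If $w=j$, then
\[
S=A(O)\le s_S(o_j)\le R_j+q_0S\le\omega(S)+q_0S<S .
\]
Hence $j$ almost surely sells nothing in the first period. The second is reached with probability at most $q_0$, so $S/(n-1)=y_j\le q_0S$.
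\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $h\coloneqq\bar qD$, and let $B$ be the supremum of any single broker's payoff over $\cE$. Setting $r=0$ in the hypothesis shows that $\gamma\ge q_0$, so $\omega(D)\le\min\{\gamma D,h\}$. Fix an equilibrium with payoff $y$. By Lemmas \ref{lem:offers}(c) and \ref{lem:nec}(a), the selected option $w$ satisfies
\begin{equation}\label{eq:window}
p_w\le R_w\le A(O)\le R+h,\qquad R_w\le(1+\eta D)R_j+\gamma D\quad\text{for all }j\in W .
\end{equation}

\medskip\noindent\textbf{Step 1:} \emph{Almost every offer of broker $i$ earns her an expected first-period revenue of at least $g_i\coloneqq y_i-\hat qB$.}

By Lemma \ref{lem:nec}(b) and $y_i\le D$,
\[
\Ex R_{-i}\le h+\int_0^S\min\{1,D/p\}\,dp=h+D\big(1+\log(S/D)\big).
\]
Since $R_w\le R_{-i}+h$ and $R_{-i}$ is independent of $o_i$,
\[
\Ex[R_w\mid o_i]\le D\big(3+\log(S/D)\big)\le3\sqrt{SD}.
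\]
The last step holds because $\sqrt t\,(3-\log t)$ is increasing on $(0,1]$. Conditional on $o_i$, search thus continues with probability at most $\Ex[G_w(\ub)\mid o_i]\le\hat q$. Almost every offer of $i$ yields her $y_i$ in total, and at most $\hat qB$ of this comes from later periods.

\medskip\noindent\textbf{Step 2:} \emph{We have}
\begin{equation}\label{eq:B}
B\le\frac{1+\eta D}{1-\bar q}\Big(\frac1n+2\gamma\Big)D .
\end{equation}

Fix $i$ and let $t_0$ be the essential infimum of $R_i$. Put $t'\coloneqq(t_0-\gamma D)/(1+\eta D)\le t_0$ and $\pi\coloneqq\Pr(R_{-i}\ge t')$. By \eqref{eq:window}, an offer of $i$ with effective price $t\ge t_0$ is bought only if $R_{-i}\ge t'$, so its revenue is at most $t\pi$. Offers with $t$ arbitrarily close to $t_0$ have positive probability. Hence $g_i\le t_0\pi$.

Let $j$ be a worst-paid broker, so $y_j\le D/n$. As $R_i\ge t'$ almost surely, $\Pr(R_{-j}\ge t')\ge\Pr(R\ge t')=\pi$. Lemma \ref{lem:nec}(b) and $y_j\ge0$ give $(t'-\gamma D)\pi\le y_j$. Therefore
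\[
y_i-\hat qB\le(1+\eta D)t'\pi+\gamma D\le(1+\eta D)\Big(\frac Dn+2\gamma D\Big).
\]
Take the supremum over brokers and equilibria, and use $\hat q\le\bar q$.

\medskip\noindent\textbf{Step 3:} \emph{Let $\bar t\le M$ be the essential supremum of $R$. If $\bar t>19h$, then}
\begin{equation}\label{eq:V}
V(y)\le B\big(1+\hat q\,(n+22\sqrt n)\big).
\end{equation}

Put $P_i(t)\coloneqq\Pr(R_i\ge t)$, $P\coloneqq\prod_{i\in N}P_i$ and $P_{-i}\coloneqq\prod_{j\in N\setminus\{i\}}P_j$. Let $t_1\coloneqq\bar t-h$ and $t_2\coloneqq\bar t-2h$. Every $P_i$ is positive at $t_1$ and $t_2$. By \eqref{eq:window}, the price paid is almost surely at most $\bar t+h$. We claim that for every $i\in N$ and $I\subseteq N$,
\begin{align}
g_i&\le(\bar t+h)\,P_{-i}(t_1),\label{eq:t1}\\
y_i&\ge(\bar t-3h)\,P_{-i}(t_2),\label{eq:t2}\\
\sum_{i\in I}g_iP_i(t_1)&\le(\bar t+h)\,P(t_2).\label{eq:t3}
\end{align}
For \eqref{eq:t1}, note that for each $\epsilon>0$ broker $i$ makes offers with $R_i\ge\bar t-\epsilon$ with positive probability. These are bought only if $R_{-i}\ge t_1-\epsilon$. Apply Step 1 and let $\epsilon\downarrow0$, using left continuity of $P_{-i}$. Inequality \eqref{eq:t2} is Lemma \ref{lem:nec}(b) at $t=t_2$. For \eqref{eq:t3}, Step 1 shows that the left side is at most the expected revenue from offers with effective price at least $t_1$. Such an offer is bought only if $R\ge t_2$.

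Let $\kappa\coloneqq(\bar t+h)/(\bar t-3h)\le5/4$ and $\zeta>0$. Suppose that $I$ has at least two members, and that $g_i\ge\zeta y_i>0$ for all $i\in I$. For $i\in I$, choose $j\in I\setminus\{i\}$. Each ratio $P_l(t_1)/P_l(t_2)$ is at most one, so \eqref{eq:t1} and \eqref{eq:t2} for broker $j$ give
\[
\frac{P_i(t_1)}{P_i(t_2)}\ge\frac{P_{-j}(t_1)}{P_{-j}(t_2)}\ge\frac\zeta\kappa .
\]
With \eqref{eq:t2} for broker $i$, this yields $g_iP_i(t_1)\ge(\zeta^2/\kappa)(\bar t-3h)P(t_2)$. Summing over $I$ and comparing with \eqref{eq:t3}, we obtain $|I|\,\zeta^2\le\kappa^2$.

Now label the brokers so that $y_1\ge\dots\ge y_n$, and let $\ell\ge2$. If $y_\ell>\hat qB$, take $I=\{1,\dots,\ell\}$ and $\zeta=1-\hat qB/y_\ell$ to get $\zeta\le\kappa/\sqrt\ell$. In either case,
\[
y_\ell\le\frac{\hat qB}{1-5/(4\sqrt\ell)}\le\hat qB\Big(1+\frac{11}{\sqrt\ell}\Big).
\]
Since $y_1\le B$ and $\sum_{\ell=2}^n\ell^{-1/2}\le2\sqrt n$, \eqref{eq:V} follows.

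\medskip\noindent\textbf{Step 4:} By \eqref{eq:window}, $a(y)\le\Ex R+h$. If $\bar t\le19h$, this is at most $20h$. Otherwise it is at most $2h+V(y)$ by Proposition \ref{prop:upper}(i), and \eqref{eq:V} applies. Taking the supremum over equilibria,
\[
D\le\max\big\{20h,\ 2h+B\big(1+\hat q(n+22\sqrt n)\big)\big\}.
\]
As $20h<D$, the second term is at least $D$. Substituting \eqref{eq:B} and dividing by $D$ gives \eqref{eq:key}.
\end{proof}

\subsection{Proofs from Section \ref{sec:tools}}

\begin{proof}[Proof of Lemma \ref{lem:offers}]
(a) We have $\int\max\{m,u\}\,dG=u+c_G(u)\le u+c_F(u)$ and $\Lambda(F)=0$. Apply \eqref{eq:s}.

(b) At $z=S$, equation \eqref{eq:x} reads $\int_x^1(\theta-\ul)\,dF=k=\int_0^1(\theta-\ul)\,dF$. So $\Ex[\theta\mid\theta\le x(S)]=\ul$. For $x\in[\ub,x(S)]$, the lower mean is thus at most $\ul$, and the upper mean exceeds $x\ge\ub$. Hence $G^x=F(x)$ on $[\ul,\ub]$ and $\Lambda(G^x)=\lambda(x)$. Apply \eqref{eq:s}.

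(c) On $[0,k]$, $q$ is the inverse of the strictly increasing convex function $t\mapsto\int_{q_0}^t(F^{-1}(s)-\ub)\,ds$, and beyond $k$ it equals $1$. So it is continuous, nondecreasing and concave. For $x\in[\ub,1]$, convexity of $c_G$ gives
\[
k-\lambda(x)-(1-F(x))(x-\ub)=c_F(x)\ge c_G(x)\ge c_G(\ub)-(1-G(\ub))(x-\ub).
\]
That is, $(x-\ub)(G(\ub)-F(x))\le\Lambda(G)-\lambda(x)$. So $G(\ub)<F(x)$ whenever $\lambda(x)>\Lambda(G)$. This gives $G(\ub)\le q(\Lambda(G))$ if $\Lambda(G)<k$, and otherwise the bound is trivial. Next, $\Lambda(G)\le\Lambda(G^\varnothing)=M$. The definition of $\bar x$ gives $\lambda(\bar x)=M$, so $q(M)=\bar q$. The last two claims follow from \eqref{eq:s} and $\Lambda(G)\le r(o)$.

(d) The function $\tau_z$ is strictly increasing, and by \eqref{eq:x} it equals $z$ at $\lambda(x(z))=(1-F(x(z)))z$. The first inequality is thus equivalent to $\omega(z)+tz\ge(1-F(x(z)))z$.
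\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nec}]
After any offers, purchase and realization, the agent's continuation payoff lies in $[\ub-z,\ub]$. He therefore stops whenever $m>\ub$, and selecting $j$ gives him a shortfall in $[R_j,s_z(o_j)]$. Optimality of his choice gives (a).

For (b), assume $t>\omega(z)$, and let broker $i$ offer $(p,F)$ with $0\le p<t-\omega(z)$. Buying it gives a shortfall of at most $p+\omega(z)<t$, so it is the unique best option whenever $R_{-i}\ge t$. Her later revenue is nonnegative. Hence $y_i\ge p\Pr(R_{-i}\ge t)$, and we let $p\uparrow t-\omega(z)$.

For (c), part (a) and Lemma \ref{lem:offers}(c) give $A(O)\le\tau_z(R)$. Take expectations and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:suf}]
We define strategies whose state is a promised profile in $E$. On reaching a state for which no plan is given, the players follow a fixed equilibrium with that payoff from then on. In any other state $y$, the brokers draw offers as in the plan. The agent always stops if and only if $m$ exceeds his payoff in the next state. Purchases and next states are as follows.
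\begin{enumerate}[1.]
\item If all offers lie in their sets $\cO_i$, the agent follows the plan's lottery. The next state is $y'(O)$ after a choice in its support, and $y^P$ after any other choice.
\item If only broker $i$'s offer lies outside her set and $s_z(o_i)\ge R_{-i}$, the agent takes an option $j\ne i$ with the lowest effective price. The next state is $y^P$ if he buys from $i$, and $y^B$ otherwise.
\item In all other cases he takes an option with the lowest effective price, and the next state is $y^B$ whatever he does.
\end{enumerate}
Ties are broken by index. These rules are Borel because $r$ and $s_z$ are continuous.

Given the promised payoffs, the agent's choices are optimal. This follows from condition (a) of the plan and from $s_{a(y^P)}\ge s_z$. A broker obtains $y_i$ from each offer in $\cO_i$, by (b). An offer $(p,G)\notin\cO_i$ leaves her no continuation payoff and sells only if $R_{-i}>s_z(p,G)\ge p+\omega(z)$. By (c), it earns at most $y_i$. So from any decision node, no player gains by a one-period deviation evaluated at the promised payoffs.

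It remains to check that promises are kept and that longer deviations do not pay. Treat arrival at a state without a plan as the end of the game, with the promised payoff; no player can obtain more from that point. Let $\tilde T$ be the resulting length of the game. Iterating the one-period identities for $T$ periods gives $\ul\le y_{n+1}\le1-k\,\Ex[\min\{\tilde T,T\}]$. So $\Ex\tilde T<\infty$ under the prescribed strategies. Promised payoffs are bounded, so the remainder terms vanish as $T\to\infty$ and every player receives what was promised.

For any strategy of broker $i$, iterating the one-period inequality and dropping the nonnegative remainder shows that her expected receipts over $T$ periods are at most $y_i$. Monotone convergence extends this to the whole game. A strategy of the agent with $\Ex\tilde T=\infty$ yields $-\infty$. For any other strategy, iterating his one-period inequality leaves a remainder of at most $\Pr(\tilde T>T)\to0$. The same arguments apply from every decision node, so the strategies form an equilibrium from each initial state. If all states have pure plans, offers are deterministic after every history.
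\end{proof}

\begin{thebibliography}{99}

\bibitem[Abreu et~al.(1990)]{aps}
D.~Abreu, D.~Pearce, and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica}, 58:1041--1063, 1990.

\bibitem[Attar et~al.(2011)]{ams}
A.~Attar, T.~Mariotti, and F.~Salani\'e. Nonexclusive competition in the market for lemons. \emph{Econometrica}, 79:1869--1918, 2011.

\bibitem[Baye and Morgan(1999)]{bm}
M.~R. Baye and J.~Morgan. A folk theorem for one-shot Bertrand games. \emph{Economics Letters}, 65:59--65, 1999.

\bibitem[Dana and Fong(2011)]{df}
J.~D. Dana and Y.-F. Fong. Product quality, reputation, and market structure. \emph{International Economic Review}, 52:1059--1076, 2011.

\bibitem[Jann and Schottm\"uller(2015)]{js}
O.~Jann and C.~Schottm\"uller. Correlated equilibria in homogeneous good Bertrand competition. \emph{Journal of Mathematical Economics}, 57:31--37, 2015.

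\bibitem[Janssen and Rasmusen(2002)]{jr}
M.~Janssen and E.~Rasmusen. Bertrand competition under uncertainty. \emph{Journal of Industrial Economics}, 50:11--21, 2002.

\bibitem[Mailath et~al.(2017)]{mnw}
G.~J. Mailath, V.~Nocke, and L.~White. When and how the punishment must fit the crime. \emph{International Economic Review}, 58:315--330, 2017.

\bibitem[McCall(1970)]{mcc}
J.~J. McCall. Economics of information and job search. \emph{Quarterly Journal of Economics}, 84:113--126, 1970.

\bibitem[Mekonnen et~al.(2025)]{mmp}
T.~Mekonnen, Z.~Murra-Anton, and B.~Pakzad-Hurson. Persuaded search. \emph{Journal of Political Economy}, 133:3167--3207, 2025.

\bibitem[Mekonnen and Pakzad-Hurson(2024)]{mph}
T.~Mekonnen and B.~Pakzad-Hurson. Competition, persuasion, and search. arXiv:2411.11183, 2024. Numbered results refer to the revised version.

\end{thebibliography}
\end{document}
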